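# Ferrari–Spohn limits for area-tilted walks: minimal moments and sharp boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ioffe, Shlosman and Velenik proved that a random walk bridge above a wall, in a weak confining potential, converges to a Ferrari–Spohn diffusion. They assumed exponential moments and boundary heights of the order of the equilibrium height. We show that a finite variance suffices, and we obtain the corresponding limit for walks attracted to a stable law. We also extend the boundary heights to their optimal range. For the linear area tilt and steps with exponential moments, we find the exact threshold for convergence, the limits in the critical window, and the behaviour beyond it. No log-concavity of the step law is used.

## 1. Introduction and results

Let $p$ be the step law of an irreducible random walk $S$ on $\mathbb Z$. Let $\mathbb N=\{1,2,\dots\}$ and $V:\mathbb N\to[0,\infty)$. On positive paths with $X_{-N}=u$ and $X_N=v$, consider
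$$
\mathbb P_N^{u,v}(X)\ \propto\ \prod_{i=-N}^{N-1}p(X_{i+1}-X_i)\,\exp\Big(-\sum_{i=-N}^NV(X_i)\Big).
$$
We always assume that some such path has positive weight. The main example is $V(x)=\lambda x$ with $\lambda\to0$. For finite-variance steps its height scale is $H=\lambda^{-1/3}$ and its time scale is $H^2$.

### 1.1 Previous results

Write $L=N/H^2$.

- Ioffe, Shlosman and Velenik [ISV, Theorem A] proved convergence to the stationary diffusion of Ferrari and Spohn [FS], and to its analogues for general increasing potentials. They assume centred steps with exponential moments, $L\to\infty$, and $u,v=O(H)$. Ioffe, Velenik and Wachtel [IVW] treated finitely many ordered walks under the same restrictions.
- Hegde, Kim and Serio [HKS] treated a growing number of walks with linear tilts. They allow boundary heights up to $L^{2-\kappa}H$ when $L\ge(\log H)^{1/3+\kappa'}$, for any $\kappa,\kappa'>0$. They need exponential moments, and log-concavity or the stochastic monotonicity that it implies.
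- For Brownian paths, Basu Roy Chowdhury, Caputo and Ganguly [BCG] classified the Gibbs states of the linear tilt. Boundary heights on a critical parabola, with linear corrections, produce a two-parameter family of non-stationary states.
- For two-sided geometric steps above a wedge, Dembo, Lubetzky and Zeitouni [DLZ] obtained the stationary limit at distances at least $H^{2+\varepsilon}$ from the points where the limit shape leaves the wall.

This paper concerns one walk, as in [ISV]. It removes the exponential moment assumption. It replaces the range $L^{2-\kappa}H$ by the sharp range $(1-\varepsilon)\frac{\sigma^2}2L^2H$, with no condition on how fast $L$ diverges. It also proves a random walk counterpart of the Brownian phase diagram of [BCG].

### 1.2 Setting

The law $p$ is fixed. The potential $V$, the heights $u,v$, an integer time scale $n\to\infty$ and a height scale $H$ depend on $N\to\infty$. We assume throughout that $N/n\to\infty$ and that the following two conditions hold.

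**(W)** There are $h_k>0$ such that $(S_k-S_0)/h_k\Rightarrow Y_1$. Here $Y$ is a strictly stable process of index $\alpha\in(0,2]$ with $0<\mathbf P_0(Y_1>0)<1$. Moreover $H\sim h_n$.

**(V)** There is a continuous $q:[0,\infty)\to[0,\infty)$ such that
$$
\max_{x\le RH}|nV(x)-q(x/H)|\to0\ \text{ for every }R,\qquad \lim_{R\to\infty}\liminf_{N\to\infty}\inf_{x\ge RH}nV(x)=\infty .
$$

The *finite variance case* means that $p$ is centred with variance $\sigma^2<\infty$, $Y=\sigma B$ for a standard Brownian motion $B$, and $n\sim H^2$. The hypotheses of [ISV] are a special case of it.

Define
$$
Q_tf(r)=\mathbf E_r\Big[e^{-\int_0^tq(Y_s)ds}f(Y_t);\ \inf_{[0,t]}Y>0\Big],
$$
and let $\check Q_t$ be the same semigroup for $-Y$. By Lemma 2 they have positive ground states $\varphi$ and $\check\varphi$. For $f,g\ge0$, let $\mathsf M_T[f,g]$ be the probability measure on paths $\omega$ on $[-T,T]$ proportional to
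$$
f(r)\,dr\ \mathbf P_r(d\omega)\ e^{-\int_{-T}^Tq(\omega_s)ds}\,\mathbf 1\{\inf\omega>0\}\ g(\omega_T),
$$
where $\mathbf P_r$ starts $Y$ from $r$ at time $-T$.

The measures $\mathsf M_T[\check\varphi,\varphi]$ define a stationary Markov process, the *ground state process*. For $Y=\sigma B$, the function $\varphi=\check\varphi$ is the Dirichlet ground state of $\frac{\sigma^2}2\partial_r^2-q$. The process is then the Ferrari–Spohn diffusion, with generator $\frac{\sigma^2}2\partial_r^2+\sigma^2(\varphi'/\varphi)\partial_r$.

Put $x_N(t)=X_{\lfloor nt\rfloor}/H$. Convergence means weak convergence in $D[-T,T]$ for every integer $T\ge1$. For continuous limits this is equivalent to weak convergence of the linear interpolations in $C[-T,T]$. The sequences $u,v$ are arbitrary, so convergence is uniform over the stated ranges.

### 1.3 Results

**Theorem 1 (general potentials).** The process $x_N$ converges to the ground state process in each of the following cases.

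**(a)** $u,v=O(H)$.

**(b)** We are in the finite variance case, $V$ is nondecreasing, $V(2x)\le DV(x)$ for all $x\ge H$ and a fixed $D$, and
$$
N\ \ge\ C_*\sum_{H<x\le\max(u,v)}\max\{1,V(x)^{-1/2}\}.
$$
The constant $C_*$ depends only on $p$ and $D$.

For $V(x)=\lambda x^\gamma$, part (b) allows all $u,v\le cN$ that also satisfy
$$
u,v\le cHL^{2/(2-\gamma)}\quad(\gamma<2),\qquad u,v\le He^{cL}\quad(\gamma=2).
$$
For $\gamma>2$ there is no further condition. A bound of order $N$ is clearly necessary for bounded steps. The bound for $\gamma<2$ is also of optimal order (Remark 8).

From now on, when $V(x)=\lambda x$ we choose the scales so that $n\lambda H\to1$. Then $q(r)=r$. In the finite variance case we take $H=\lambda^{-1/3}$.

No moment of order below two suffices for the scaling of [ISV]. Indeed, for $p(z)\propto(1+|z|)^{-3}$, part (a) gives the Ferrari–Spohn limit on the larger scale $H\asymp(\lambda^{-1}\log\lambda^{-1})^{1/3}$.

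**Theorem 2 (linear tilt without exponential moments).** Let $V(x)=\lambda x$. Then $x_N$ converges to the ground state process in each of the following cases.

**(a)** We are in the finite variance case, $\lambda N\to0$, and for some fixed $\varepsilon>0$,
$$
u,v\le(1-\varepsilon)\,\tfrac12\sigma^2\lambda N^2 .
$$

**(b)** The heights $u,v$ are arbitrary, $p(z)\asymp(1+|z|)^{-1-\beta}$, and either $\beta<2$, or $\beta>2$ and $N\ge C_*H^2(\log H)^{1/3}$ with $C_*=C_*(p)$.

The next theorem shows that the constant $\sigma^2/2$ cannot be improved. Suppose that $p$ is centred and that
$$
\Lambda_\pm(\theta)=\log\sum_zp(z)e^{\pm\theta z}
$$
are finite near $0$. Fix any $\theta_\pm>0$ in the interiors of their domains. We consider boundary heights satisfying
$$
\lambda u\le\Lambda_-(\theta_-)-\Lambda_-\big((\theta_--\lambda N)^+\big),\qquad
\lambda v\le\Lambda_+(\theta_+)-\Lambda_+\big((\theta_+-\lambda N)^+\big). \tag{R}
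$$
This range contains all $u,v\le c\min(N,\lambda^{-1})$. Define
$$
t_-=\lambda^{-1}\Lambda_-^{-1}(\lambda u),\qquad t_+=\lambda^{-1}\Lambda_+^{-1}(\lambda v),
$$
with the inverses taking values in $[0,\theta_\pm]$. Finally, put $f_\infty=\varphi$, and for real $a$ put
$$
f_a(r)=e^{-ar}\,\mathbf P\big(r+\sigma B_s+\sigma^2(s^2/2-as)>0\ \text{ for all }s\ge0\big).
$$

**Theorem 3 (phase diagram).** Let $V(x)=\lambda x$, let $p$ be as above, and assume (R). Suppose that
$$
(N-t_-)/H^2\to a,\qquad (N-t_+)/H^2\to b,\qquad a,b\in[-\infty,\infty].
$$

**(i)** If $a,b>-\infty$ and $a+b>0$, then $x_N$ converges on $[-T,T]$ to $\mathsf M_T[f_{a-T},f_{b-T}]$. The limit of $x_N(0)$ has density proportional to $f_af_b$.

**(ii)** In all other cases, $x_N(0)\to\infty$ in probability.

Consequently, under (R), $x_N$ converges to the Ferrari–Spohn diffusion **if and only if**
$$
\frac{N-\max(t_-,t_+)}{H^2}\to+\infty .
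$$

For example, for simple random walk with $\lambda N$ bounded, the criterion reads
$$
\frac HN\Big(\lambda^{-1}\log\cosh(\lambda N)-\max(u,v)\Big)\to+\infty .
$$

### 1.4 Method and cited facts

As in [ISV], we use the transfer operator. We prove that it converges in operator norm, which reduces the problem to the single inequality (2.2). For a fixed operator, inequalities of this type are known as ground state domination and progressive intrinsic ultracontractivity [KL, KS, CKSS]. We need them uniformly in the scaling limit. The time-dependent exponential tilt of Section 5 is classical (see [DH], and recently [DLZ]). It is the discrete form of the Girsanov representation used in [BCG].

Besides textbook results, we use four facts.

**(F1)** (Skorokhod's invariance principle.) Under (W), $(S_{\lfloor n\cdot\rfloor}-S_0)/H\Rightarrow Y$.

**(F2)** (Gnedenko's local limit theorem.) Let $d$ be the largest integer such that $p$ is supported on one class $z_0+d\mathbb Z$. Let $\mathfrak g_t$ be the bounded continuous density of $Y_t$. Then
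$$
\sup_{z\in kz_0+d\mathbb Z}\big|d^{-1}h_k\,p^{*k}(z)-\mathfrak g_1(z/h_k)\big|\to0 .
$$

**(F3)** ([dP]; [S, Chapter V].) A compact positive irreducible operator on $C_0(0,\infty)$ has positive spectral radius. This radius is an algebraically simple eigenvalue, with a strictly positive eigenfunction and a finite eigenmeasure of full support. Any eigenvalue of the same modulus equals the radius times a root of unity.

**(F4)** ([CC, Section 1.1 and Theorem 1.1].) Assume (W). For $x\ge1$, let $U(x)$ be the renewal function of the strict descending ladder heights, evaluated at $x-1$. The renewal function is nondecreasing and subadditive, and $U$ is harmonic for $S$ killed on leaving $\mathbb N$. Let $\mathbf P_x^\uparrow$ be the Doob transform by $U$. If $x/H\to r\in[0,\infty)$, then under $\mathbf P^\uparrow_x$ the process $S_{\lfloor n\cdot\rfloor}/H$ converges to $Y$ started at $r$ and conditioned to stay positive. The limit is strictly positive at positive times.

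Constants $c,C>0$ do not depend on $N$, and all estimates are for large $N$.

## 2. The transfer operator

Put
$$
W_t=\exp\Big(-\tfrac12\sum_{i=1}^t\big(V(S_{i-1})+V(S_i)\big)\Big)\mathbf 1\{S_0,\dots,S_t>0\}.
$$
Let $K(x,y)=e^{-V(x)/2}p(y-x)e^{-V(y)/2}$ on $\mathbb N$, so that $K^tf(x)=\mathbf E_x[W_tf(S_t)]$. The transpose $\check K$ is the same kernel for the walk $-S$. Everything proved for $K$ therefore has a counterpart for $\check K$.

Irreducibility gives $\gcd(z_0,d)=1$. Changing $n$ by $O(1)$, which does not affect the limits, we assume $d\mid n$. Then $K^n$ preserves each residue class mod $d$.

Divide $\mathbb R$ into the cells $((i-1)d/H,\,id/H]$. Given a residue class, let $[r]$ be the integer in that class for which $[r]/H$ lies in the cell of $r$. To a measure $\mu$ on the class we attach the density $\bar\mu(r)=(H/d)\,\mu([r])$, which has the same mass.

Since $Q_1(r,dy)\le\mathfrak g_1(y-r)\,dy$, we may regard $Q_1(r,\cdot)$ as an element of $L^1$. Set $Q_1(0,\cdot)=Q_1(\infty,\cdot)=0$.

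**Lemma 1.** The map $r\mapsto Q_1(r,\cdot)$ is continuous from $[0,\infty]$ to $L^1$. For each residue class,
$$
\sup_{r>0}\big\|\overline{K^n([r],\cdot)}-Q_1(r,\cdot)\big\|_1\to0 .
$$

*Proof.* By compactness and a diagonal argument, it suffices to prove the following along any subsequence: if $x/H\to r\in[0,\infty]$, then $\overline{K^n(x,\cdot)}\to Q_1(r,\cdot)$ in $L^1$.

If $r=\infty$, then (F1) and (V) give
$$
K^n1(x)\le\mathbf P_x\big(\min_{i\le n}S_i<x/2\big)+\exp\big(-n\inf_{y\ge x/2}V(y)\big)\to0 .
$$

By scaling and Blumenthal's law, $Y$ started at $0$ enters $(-\infty,0)$ immediately. With (F1) this settles the case $r=0$. It also implies that $\inf_{[0,t]}Y$ has no atoms.

Let $0<r<\infty$, and put $l=\lfloor\varepsilon n\rfloor$. By (F1), (V) and the absence of atoms, the rescaled measure $\mu=K^{n-l}(x,\cdot)$ converges weakly to $Q_{1-\varepsilon}(r,\cdot)$. Likewise $K^n1(x)\to Q_11(r)$. By (F2), $\overline{\mu*p^{*l}}$ converges pointwise to $Q_{1-\varepsilon}(r,\cdot)*\mathfrak g_\varepsilon$. By Scheffé's lemma it converges in $L^1$. Moreover,
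$$
K^n(x,\cdot)\le\mu*p^{*l},\qquad Q_1(r,\cdot)\le Q_{1-\varepsilon}(r,\cdot)*\mathfrak g_\varepsilon .
$$
In the second inequality the difference of masses is $\delta_\varepsilon=Q_{1-\varepsilon}1(r)-Q_11(r)$. In the first it tends to $\delta_\varepsilon$. Hence the upper limit of the required $L^1$ distance is at most $2\delta_\varepsilon$. Finally, $\delta_\varepsilon\to0$ as $\varepsilon\to0$, because almost surely $Y_{1-}=Y_1$ and $\inf_{[0,1]}Y\ne0$. ∎

Let $\mathcal B$ be the space of bounded Borel functions on $(0,\infty)$, with the supremum norm.

**Lemma 2.** There are $\zeta\ge0$ and strictly positive probability densities $\varphi,\check\varphi\in C_0(0,\infty)$ with
$$
Q_t\varphi=e^{-\zeta t}\varphi,\qquad \check Q_t\check\varphi=e^{-\zeta t}\check\varphi .
$$
On $\mathcal B$, the eigenvalue $e^{-\zeta}$ of $Q_1$ is algebraically simple, with spectral projection $\Pi f=\varphi\int\check\varphi f\big/\int\check\varphi\varphi$. The rest of the spectrum lies in a strictly smaller disc.

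*Proof.* By Lemma 1 and the Arzelà–Ascoli theorem, $Q_1$ maps $\mathcal B$ compactly into $C_0$. So it has the same nonzero spectrum, with the same multiplicities, on both spaces.

Choose $M$ such that both events $\{\pm Y_1\ge1/M,\ \sup_{[0,1]}|Y|\le M\}$ have positive $\mathbf P_0$-probability. By scaling, in time $1/l$ the process can move in either prescribed direction by at least $l^{-1/\alpha}/M$, with its displacement never exceeding $Ml^{-1/\alpha}$. Given $r>0$ and a bounded open interval $I\subset(0,\infty)$, take a large integer $l$ and always move towards the midpoint of $I$. This shows that $Q_k(r,I)>0$ for all large integers $k$.

Thus every power of $Q_1$ is irreducible. Applying (F3) to all powers shows that the spectral radius $e^{-\zeta}$ is simple and is the only eigenvalue of its modulus. Let $\varphi$ and $\psi$ be its eigenfunction and eigenmeasure. Since $Q_t$ commutes with $Q_1$, we have $Q_t\varphi=e^{-\zeta t}\varphi$. The same arguments apply to $\check Q$.

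The measure $\psi=e^\zeta\psi Q_1$ has a density. By time reversal, $\check Q_1$ is the adjoint of $Q_1$ for Lebesgue measure, so $\psi=e^{\zeta}\check Q_1\psi$ almost everywhere. The right side is bounded, and hence is a nonnegative eigenfunction of $\check Q_1$ in $C_0$. Pairing it with the eigenmeasure of $\check Q_1$ shows that the two spectral radii agree. Therefore $\psi\propto\check\varphi$, and $\check\varphi$ is integrable. By symmetry so is $\varphi$. ∎

Write $\nu_t=K^t(u,\cdot)/K^t1(u)$.

**Lemma 3.** There are $\varrho\in(0,1]$ and $\phi:\mathbb N\to[0,\infty)$, depending on $N$, such that, with $\Gamma_t=\varrho^{-t}K^t1$,
$$
K\phi=\varrho\phi,\qquad \varrho^n\to e^{-\zeta},\qquad \sup_x|\phi(x)-\varphi(x/H)|\to0,\qquad \sup_{t,x}\Gamma_t(x)\le C. \tag{2.1}
$$
Suppose moreover that, for some $t_0=t_0(N)$,
$$
\Gamma_{t_0}(u)\le C\phi(u),\qquad\text{equivalently}\qquad \nu_{t_0}(\phi)\ge 1/C. \tag{2.2}
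$$
Then $\bar\nu_t\to\check\varphi$ in $L^1$ whenever $(t-t_0)/n\to\infty$.

*Proof.* Fix a residue class $j$. Let $A$ be the operator on $\mathcal B$ with kernel $\overline{K^n([r],\cdot)}$. It averages over cells and then applies $K^n$. By Lemma 1, $\|A-Q_1\|\to0$.

By Lemma 2 and the perturbation theory of isolated eigenvalues, $A$ has a simple eigenvalue $\varkappa_j\to e^{-\zeta}$, whose projection $\Pi_N$ tends to $\Pi$ in norm. A contour integral around the rest of the spectrum gives
$$
\|\varkappa_j^{-k}A^k-\Pi_N\|\le Ce^{-ck}\qquad(k\ge0). \tag{2.3}
$$
Since $A$ is real and has only one eigenvalue near $e^{-\zeta}$, we have $\varkappa_j>0$. By (2.3), $\Pi_N$ is a positive operator. So $\Pi_N\varphi$ gives a nonnegative eigenfunction $\phi_j$ of $K^n$ on the class $j$, uniformly close to $\varphi(\cdot/H)$.

The function $K\phi_{j+z_0}$ is also an eigenfunction of $K^n$ on the class $j$, with eigenvalue $\varkappa_{j+z_0}$. It too is uniformly close to $\varphi(\cdot/H)$, because $\varphi\in C_0$ and $V\to0$ uniformly on $[1,RH]$ for every $R$. By simplicity, all the $\varkappa_j$ coincide and $K\phi_{j+z_0}=c_j\phi_j$ with $c_j\to1$.

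Put $\varrho=(\prod_jc_j)^{1/d}$. After multiplication by factors tending to $1$, the $\phi_j$ combine into a function $\phi$ with $K\phi=\varrho\phi$. Then $\varrho^n=\varkappa_j$, and $\varrho\le1$ because $K1\le1$. The bound on $\Gamma_t$ follows from (2.3), from $K1\le1$ and from $\varrho^{-n}\le C$.

The two forms of (2.2) agree because $\nu_{t_0}(\phi)=\phi(u)/\Gamma_{t_0}(u)$. Write $t-t_0=kn+s$ with $0\le s<n$, and put $\mu=\nu_{t_0}K^s$. This measure has mass at most $1$, and $\mu(\phi)=\varrho^s\nu_{t_0}(\phi)\ge c$. Hence $\int\bar\mu\varphi\ge c/2$. Since $k\to\infty$, (2.3) gives
$$
\varrho^{-kn}\,\overline{\mu K^{kn}}=\frac{\int\bar\mu\varphi}{\int\check\varphi\varphi}\,\check\varphi+o(1)\quad\text{in }L^1 .
$$
Normalizing proves the claim. ∎

**Lemma 4.** Fix an integer $T\ge1$. Let $F_N$ and $\check F_N$ be positive multiples of $\overline{K^{N-Tn}(u,\cdot)}$ and $\overline{\check K^{N-Tn}(v,\cdot)}$. If they converge in $L^1$ to strictly positive functions $f$ and $g$, then $x_N\Rightarrow\mathsf M_T[f,g]$.

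*Proof.* For a bounded continuous path functional $\Phi$, the expectation of $\Phi(x_N)$ equals $I_N(\Phi)/I_N(1)$, where
$$
I_N(\Phi)=\int_0^\infty F_N(r)\,\mathbf E_{[r]}\Big[\Phi\big(S_{\lfloor n(T+\cdot)\rfloor}/H\big)\,W_{2Tn}\,\check F_N(S_{2Tn}/H)\Big]dr . \tag{2.4}
$$
By (F2), this bilinear expression is bounded by $C\|\Phi\|_\infty\|F_N\|_1\|\check F_N\|_1$, for any functions constant on cells. Its continuum analogue satisfies the same bound. We may therefore replace $F_N,\check F_N$ by discretizations of fixed continuous compactly supported functions. For these, convergence follows from (F1) and (V). ∎

Lemmas 3 and 4 give our basic criterion.

**Corollary 5.** Suppose that (2.2) holds for $(K,u)$ and for $(\check K,v)$, in each case with some $t_0$ satisfying $(N-t_0)/n\to\infty$. Then $x_N$ converges to the ground state process.

By symmetry we shall verify (2.2) only for $(K,u)$. The process $\varrho^{-i}W_i\phi(S_i)$ is a nonnegative martingale. So for every stopping time $\tau$,
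$$
\phi(x)\ \ge\ \mathbf E_x[\varrho^{-\tau}W_\tau\phi(S_\tau);\tau<\infty]\ \ge\ \mathbf E_x[W_\tau\phi(S_\tau);\tau<\infty]. \tag{2.5}
$$
Also, by (2.1), $\phi\ge c_M$ on $[H/M,MH]$ for every fixed $M$.

## 3. Proof of Theorem 1

**Lemma 6.** For every $R$ there is $C_R$ such that $\Gamma_t(x)\le C_R\phi(x)$ for all $x\le RH$ and $t\ge n$.

*Proof.* Let $\mathcal A=\{S_1,\dots,S_n>0\}$. The events $\mathcal A$ and $\{S_n-S_0\ge H\}$ are increasing in the increments, and the second has probability at least $c$. By Harris's inequality and the harmonicity of $U$,
$$
c\,\mathbf P_x(\mathcal A)\le\mathbf P_x(\mathcal A,\ S_n\ge H)\le U(x)/U(H).
$$
Hence $\Gamma_t(x)=\varrho^{-n}K^n\Gamma_{t-n}(x)\le C\,U(x)/U(H)$.

By (F4), applied along subsequences, there is $M$ such that the event
$$
\mathcal G=\{\max_{i\le n}S_i\le MH,\ S_n\ge H/M\}
$$
satisfies $\mathbf P^\uparrow_x(\mathcal G)\ge1/2$ for all $x\le RH$. By subadditivity of the renewal function,
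$$
\mathbf P_x(\mathcal A\cap\mathcal G)\ge \frac{U(x)}{2U(MH)}\ge c\,\frac{U(x)}{U(H)} .
$$
On $\mathcal A\cap\mathcal G$ we have $W_n\phi(S_n)\ge c$. So (2.5) gives $\phi(x)\ge c\,U(x)/U(H)$. ∎

Lemma 6 and Corollary 5 prove **Theorem 1(a)**.

The next lemma converts any lower bound on $\phi$ into a time at which (2.2) holds. Put $y_k=2^kH$ and $V_k=\inf_{x>y_k}V(x)$. Fix any $k_0\ge2$ so large that $nV_{k_0}\ge2\zeta+1$ for large $N$. Then $\varrho^{-1}e^{-V_k}\le e^{-V_k/2}$ for all $k\ge k_0$.

**Lemma 7.** Suppose that $\phi\ge e^{-J_k}$ on $(y_k,y_{k+1}]$ for $k_0\le k<l$, where $J_k\ge0$. Put $s_k=\lceil2(J_k+k)/V_k\rceil$. Then
$$
\Gamma_t(x)\le C\phi(x)\qquad\text{for all }x\le y_l\text{ and }t\ge n+\sum_{k_0\le k<l}s_k .
$$
The constant $C$ does not depend on $l$ or on the $J_k$.

*Proof.* We use induction, starting from Lemma 6. Suppose that $\Gamma_t\le C_k\phi$ on $[1,y_k]$ for all $t\ge t_k$. Let $x\in(y_k,y_{k+1}]$ and $t\ge t_k+s_k$. Let $\tau$ be the first time that $S\le y_k$. By the Markov property, (2.5) and (2.1),
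$$
\begin{aligned}
\Gamma_t(x)&=\mathbf E_x[\varrho^{-\tau}W_\tau\Gamma_{t-\tau}(S_\tau);\tau\le s_k]+\mathbf E_x[\varrho^{-s_k}W_{s_k}\Gamma_{t-s_k}(S_{s_k});\tau>s_k]\\
&\le C_k\phi(x)+Ce^{-s_kV_k/2}\\
&\le(C_k+Ce^{-k})\,\phi(x).
\end{aligned}
$$
The increments $Ce^{-k}$ are summable. ∎

**Proof of Theorem 1(b).** There are $M\ge1$ and $c_0>0$, depending only on $p$, with the following property. For each $\ell\ge1$, with probability at least $c_0$, the walk descends by at least $\ell$ within $M\ell^2$ steps, and stays within distance $M\ell$ of its starting point up to and including that time. For large $\ell$ this follows from Donsker's theorem. For bounded $\ell$, repeat a fixed negative step. Call such a piece of path a block.

Enlarge $k_0$ so that $2^{k_0}\ge3M$. For $k\ge k_0$ put
$$
w=V(\lfloor4y_k\rfloor),\qquad \ell=\max(1,w^{-1/2}).
$$
Then $V_k\le w\le D^2V_k$, $\ell\le2H$ and $\ell^2w\ge1$.

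Start at $x\in(y_k,y_{k+1}]$, and concatenate blocks until one ends at or below $3MH$. At most $2y_k/\ell$ blocks are needed. The path stays in $[H,4y_k]$ and ends in $[H,3MH]$. By (2.5),
$$
\phi(x)\ge c\,\big(c_0e^{-M\ell^2w}\big)^{2y_k/\ell}.
$$
Note that $y_k\ell w\ge y_k/\ell\ge2^{k-1}\ge k$. After enlarging $k_0$ once more to absorb $c$, we may take $J_k=C(p)\,y_k\ell w$. Therefore
$$
s_k\le C(p,D)\,y_k\ell\le C'(p,D)\sum_{y_{k-1}<x\le y_k}\max\{1,V(x)^{-1/2}\}. \tag{3.1}
$$
Sum over those $k\ge k_0$ with $y_k<u$, and take $C_*=2C'$. Lemma 7 gives (2.2) with $t_0\le n+N/2$, and Corollary 5 applies. ∎

**Remark 8 (optimal order).** Let $p$ be centred with exponential moments, and let $V$ be as in Theorem 1(b). Take $u=v$ with $u/H\to\infty$ and $V(u)\le1$. Suppose that $N\le\delta u/\sqrt{V(u)}$ with $\delta\le1$.

By (F2), each half of the free bridge has bounded density with respect to the free walk or its reversal. So the free bridge leaves $[u/2,3u/2]$ with probability at most
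$$
Ce^{-c\min(u^2/N,\,u)}\le Ce^{-cu\sqrt{V(u)}} .
$$
Paths staying in this interval have $W_{2N}\ge e^{-2D\delta u\sqrt{V(u)}}$. Since $u\sqrt{V(u)}\to\infty$, it follows for small $\delta$ that $x_N(0)\to\infty$ in probability. For $V(x)=\lambda x^\gamma$ with $\gamma<2$, the sum in Theorem 1(b) is of order $u/\sqrt{V(u)}$. So its condition is optimal up to the constant.

## 4. Proof of Theorem 2

### Part (a)

By Lemma 6 and passage to subsequences, we may assume $u/H\to\infty$. The hypotheses give $\lambda u\to0$. Put $z=\lceil H\rceil$.

**Step 1: decomposition by the minimum.** We claim that for every $t\ge0$,
$$
\Gamma_{t+n}(u)\le C\sum_{i\ge0:\ u-iz>z}e^{-\lambda izt}\,\phi(u-iz). \tag{4.1}
$$
Write $\underline S=\min_{s\le t}S_s$. For $x>z$, stop the walk when it first enters $(-\infty,2z]$. On $(z,2z]$ we have $\Gamma_s\le C\phi$ for all $s\ge0$, by (2.1). Hence (2.5) gives
$$
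\varrho^{-t}\,\mathbf E_x[W_t;\ z<\underline S\le2z]\le C\phi(x).
$$
Raising a positive path by $iz$ multiplies $W_t$ by $e^{-\lambda izt}$. Therefore
$$
\varrho^{-t}\,\mathbf E_u[W_t;\ (i+1)z<\underline S\le(i+2)z]\le Ce^{-\lambda izt}\phi(u-iz).
$$
Summing over $i$ and using $\Gamma_n\le C$ bounds the contribution of $\{\underline S>z\}$ to $\Gamma_{t+n}(u)$.

On $\{\underline S\le z\}$, stop at the first visit to $[1,z]$. At least $n$ steps remain, so Lemma 6 and (2.5) bound this contribution by $C\phi(u)$. This proves (4.1).

**Step 2: the decay rate of $\phi$.** Fix $\delta>0$, and put $\kappa=(1+\delta)\sqrt{2\lambda u}/\sigma$. We claim that
$$
\phi(u)\ge c\,e^{-\kappa(u-y)}\phi(y)\qquad(H\le y\le u). \tag{4.2}
$$
Let $\ell=(\lambda u)^{-1/2}$. Then $\ell\to\infty$ and $\ell/H=(H/u)^{1/2}\to0$. All paths used below stay in $[y-C\ell,u+C\ell]$. They are therefore positive, and along them $V\le w$ for some $w=(1+o(1))\ell^{-2}$.

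Let $\tau$ be the first time that $S\le-\ell$. The hitting time of $-1$ by $\sigma B$ has Laplace transform $e^{-\sqrt2/\sigma}$ at the point $1$. By Donsker's theorem, for a sufficiently large fixed $M$,
$$
\mathbf E_0\big[e^{-w\tau};\ \max_{i\le\tau}|S_i|\le M\ell\big]\ge e^{-(1+\delta)\sqrt2/\sigma}=e^{-\kappa\ell}.
$$
Starting from $u$, concatenate such descents until the current endpoint is at or below $y$. At most $(u-y)/\ell+1$ are needed. By the strong Markov property, these paths have total weight at least $ce^{-\kappa(u-y)}$. They end at a point $x\in[y-M\ell,y]$.

For every such $x$, (F2) gives
$$
\mathbf P_x(S\text{ hits }y\text{ by time }\ell^2)\ \ge\ \frac{\sum_{i\le\ell^2}p^{*i}(y-x)}{\sum_{i\le\ell^2}p^{*i}(0)}\ \ge\ c_1 .
$$
By Kolmogorov's inequality, this probability remains at least $c_1/2$ if we also require the walk to stay within $M'\ell$ of $x$, for a large fixed $M'$. The potential costs a bounded factor on this last piece. Now (2.5) gives (4.2).

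**Step 3.** Take $t=\lceil\kappa/\lambda+H^2\rceil$, so that $(\lambda t-\kappa)z\ge1$. By (4.1) and (4.2),
$$
\Gamma_{t+n}(u)\le C\phi(u)\sum_{i\ge0}e^{-i}.
$$
The hypothesis on $u$ gives $\kappa/\lambda\le(1+\delta)\sqrt{1-\varepsilon}\,N$. For small $\delta$ we get $(N-t-n)/n\to\infty$, and Corollary 5 applies. ∎

### Part (b)

Here $V_k\ge\lambda y_k\ge c2^k/n$. Let $l=O(\log H)$ be the first index with $y_l\ge\lambda^{-2}$. A single jump to $\lceil H\rceil$ gives
$$
\phi(x)\ge c\,e^{-\lambda x/2}x^{-1-\beta}\qquad(x\ge2H). \tag{4.3}
$$

*The case $\beta>2$.* For $k<l$, (4.3) allows $J_k=C\log H+\lambda y_k$. This gives $s_k\le C+Cn2^{-k}\log H$. When $2^k\le(\log H)^{2/3}$, we use instead (3.1), which gives $s_k\le Cn2^{k/2}$. Hence $\sum_{k<l}s_k\le Cn(\log H)^{1/3}$.

*The case $\beta<2$.* Now $\alpha=\beta$ and $n\asymp H^\beta$. Let $x\in(y_k,y_{k+1}]$. For each $0\le i<\lceil n2^{-k}\rceil$, consider the event that the walk stays within $y_k/2$ of $x$ for $i$ steps and then jumps into $[H,2H]$.

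If $k_0$ is large, these events are disjoint, and by (F1) each has probability at least $cHy_k^{-1-\beta}$. On the $i$-th event, $W_{i+1}\ge ce^{-3\lambda y_k}$. So (2.5) gives
$$
\phi(x)\ge c\,2^{-(2+\beta)k}e^{-3\lambda y_k}.
$$
Hence $s_k\le C+Cnk2^{-k}$, and $\sum_{k<l}s_k\le Cn$.

*Conclusion.* In both cases Lemma 7 gives $\Gamma_t\le C\phi$ on $[1,y_l]$ for some $t\le N/2$.

Let $x>y_l$. Since $x\le y(1+|x-y|)$ for all $y\ge1$, we have $p(y-x)\le C(y/x)^{1+\beta}$. Splitting according to the first step and using (4.3),
$$
\Gamma_{t+1}(x)\le C\phi(x)+Ce^{-\lambda x/2}x^{-1-\beta}\sum_{y>\lambda^{-2}}y^{1+\beta}e^{-\lambda y/2}\le C'\phi(x).
$$
Thus (2.2) holds for every $u$, with $t_0\le N/2+1$. ∎

## 5. Proof of Theorem 3

Write $\Lambda=\Lambda_-$. Put $G^\infty=1$, and for real $\vartheta$ put
$$
G^\vartheta(r)=\mathbf P\big(r+\sigma B_s+\sigma^2(\vartheta s+s^2/2)>0\text{ for all }s\ge0\big).
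$$
Thus $f_a(r)=e^{-ar}G^{-a}(r)$. Each $G^\vartheta$ is positive on $(0,\infty)$ and tends to $1$ at infinity.

**Lemma 9.** Suppose that $t/H^2\to\infty$ and that $\theta=\theta(N)$ satisfies
$$
\Lambda(\theta+\lambda t)-\Lambda(\theta)=\lambda u,\qquad H\theta\to\vartheta\in(-\infty,\infty],\qquad\theta+\lambda t\le\theta_-+o(1). \tag{5.1}
$$
Then, on the class $u+tz_0+d\mathbb Z$,
$$
K^t(u,y)=c_N\,e^{\theta y}\,G_N(y),
$$
where $c_N>0$, $0\le G_N\le C$, and $G_N([r])\to G^\vartheta(r)$ for every $r>0$.

*Proof.* **The tilt.** Read the increments backwards. Put $\eta_k=S_{t-k}-S_{t-k+1}$, $Z_k=\eta_1+\dots+\eta_k$ and $\theta_k=\theta+\lambda(k-\frac12)$. On positive paths from $u$, summation by parts gives
$$
W_t\,e^{-\theta S_t}=e^{-(\theta+\lambda t)u}\exp\Big(\sum_{k=1}^t\theta_k\eta_k\Big).
$$
Under $\tilde{\mathbf P}$, let the $\eta_k$ be independent with laws $p(-z)e^{\theta_kz-\Lambda(\theta_k)}$. Let $\Sigma^2$ be the variance of $Z_t$. The stated formula then holds with
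$$
G_N(y)=\frac{\sqrt{2\pi}\,\Sigma}d\ \tilde{\mathbf P}\big(Z_t=u-y,\ \ y+Z_k>0\text{ for all }k\le t\big).
$$

**Local estimates.** All $\theta_k$ lie in a fixed compact subset of the interior of the domain of $\Lambda$. So the tilted laws have variances in $[c,C]$ and bounded third absolute moments. Their characteristic functions are bounded in modulus by $e^{-cs^2}$ for $|s|\le\pi/d$.

By Fourier inversion, a sum of any $m$ of the $\eta_k$ has point probabilities at most $C/\sqrt m$. By Lyapunov's theorem and dominated convergence in the inversion formula, such sums also satisfy the Gaussian local limit theorem as $m\to\infty$, uniformly in the point. In particular $\Sigma^2\asymp t$ and $G_N\le C$.

The mean of $\eta_k$ is $\Lambda'(\theta_k)$. Since $\lambda t=O(1)$, the midpoint rule and (5.1) give the first relation below. The second follows from $\Lambda''\ge c$:
$$
\tilde{\mathbf E}Z_t=u+O(1),\qquad \tilde{\mathbf E}Z_k\ge k\Lambda'(\theta)+c\lambda k^2 . \tag{5.2}
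$$
Also $\Lambda'(\theta)\ge-C/H$. Hence, for a large fixed $M$ and $l=\lceil MH^2\rceil$, we have $\tilde{\mathbf E}Z_k\ge c\lambda k^2$ for all $k\ge l$.

**Positivity after time $l$.** Let $m=2^il$ with $i\ge0$. Suppose that $y+Z_k\le0$ for some $k\in(m,2m]$ with $k\le t$. Then the centred partial sums over either the odd or the even indices exceed $c\lambda m^2$ in absolute value by time $\min(2m,t)$. By Kolmogorov's inequality, each alternative has probability at most $C/(\lambda^2m^3)$. Given the variables of that parity, the other variables make $Z_t=u-y$ with probability at most $C/\sqrt t$.

Summing over $i$ and using $\lambda^2H^6=1$, we get
$$
\tilde{\mathbf P}\big(Z_t=u-y,\ \ y+Z_k\le0\text{ for some }l<k\le t\big)\le\frac{C}{M^3\sqrt t}. \tag{5.3}
$$

**Positivity up to time $l$.** Let $y=[r]$, and condition on $\eta_1,\dots,\eta_l$. By (5.2), the value required of $Z_t-Z_l$ differs from its mean by
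$$
-y-(Z_l-\tilde{\mathbf E}Z_l)+O(1),
$$
which is $o(\sqrt t)$ in probability. The local limit theorem, bounded convergence and (5.3) therefore give
$$
G_N(y)=\tilde{\mathbf P}(y+Z_k>0\text{ for all }k\le l)+o(1)+O(M^{-3}).
$$

If $\vartheta<\infty$, then $\Lambda'(\theta_k)=\sigma^2\theta_k+O(H^{-2})$ and $\Lambda''(\theta_k)\to\sigma^2$, uniformly in $k\le l$. By the invariance principle for triangular arrays,
$$
Z_{\lfloor sH^2\rfloor}/H\Rightarrow\sigma B_s+\sigma^2(\vartheta s+s^2/2)\quad\text{on }[0,M].
$$
If $\vartheta=\infty$, then $H\Lambda'(\theta)\to\infty$. In that case the probability above tends to $1$, by (5.2) and Kolmogorov's inequality on $[0,\varepsilon H^2]$ and on $[0,l]$. In both cases, letting $M\to\infty$ completes the proof. ∎

**Lemma 10.** Suppose that $t/H^2\to\infty$ and $(t-t_-)/H^2\to\hat a$. Assume either that $\hat a$ is finite, or that $\hat a=-\infty$ and $t=N$. Then (5.1) has a solution with $\vartheta=-\hat a$.

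*Proof.* By (R), $\lambda t_-\le\theta_-$. So $\lambda t\le\theta_-+O(1/H)$. The function
$$
\Psi(\theta)=\Lambda(\theta+\lambda t)-\Lambda(\theta)-\lambda u
$$
is continuous and increasing. For a fixed real $\kappa$,
$$
\Psi(\kappa/H)=\Lambda(\lambda t+\kappa/H)-\Lambda(\lambda t_-)+O(H^{-2}).
$$
The difference of the two arguments, multiplied by $H$, tends to $\kappa+\hat a$. Within distance $O(1/H)$ of $\lambda t$ we have $\Lambda'\ge c\lambda t\gg1/H$. Hence $\Psi(\kappa/H)$ eventually has the sign of $\kappa+\hat a$, whenever this is nonzero.

For finite $\hat a$, this gives a root with $H\theta\to-\hat a$. If $\hat a=-\infty$ and $t=N$, then $\lambda N\le\theta_-$, and (R) says exactly that $\Psi(\theta_--\lambda N)\ge0$. So there is a root $\theta\le\theta_--\lambda N$, and $H\theta\to\infty$. ∎

**Proposition 11.** Let $a>-\infty$, and let $T\ge0$ be an integer. A suitable multiple $F_N$ of $\overline{K^{N-Tn}(u,\cdot)}$ converges to $f_{a-T}$ in $L^1(0,R)$ for every $R$. For every real $a'<a$ there is $C$ such that
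$$
F_N(r)\le Ce^{-(a'-T)r}\qquad(r>0). \tag{5.4}
$$

*Proof.* Put $t=N-Tn$. For finite $a$, apply Lemmas 9 and 10 with $\hat a=a-T$.

Let $a=\infty$, and take $F_N=\bar\nu_t$. By passing to subsequences, we may assume that $u/H$ is bounded or tends to infinity. In the first case, Lemma 6 gives (2.2) with $t_0=n$.

In the second case $t_-/H^2\to\infty$, since $\lambda u=\Lambda(\lambda t_-)\le C(\lambda t_-)^2$. Apply Lemmas 9 and 10 at time $t_0=\lceil t_-+H^2\rceil$, with $\hat a=1$. By dominated convergence, $\bar\nu_{t_0}\to f_1/\int f_1$ in $L^1$. So (2.2) holds again.

In both cases $(t-t_0)/n\to\infty$, and Lemma 3 gives $F_N\to\varphi$ in $L^1$.

It remains to prove (5.4) for $a=\infty$. Fix $A>0$ and put $m=\lceil AH^2\rceil$. For a path of length $m$ ending at $y$, summation by parts gives
$$
W_m\le e^{-\lambda my}\exp\Big(\lambda\sum_{i=1}^m(i-\tfrac12)(S_i-S_{i-1})\Big).
$$
The last factor has expectation at most $e^{Cm(\lambda m)^2}\le C_A$. Under the corresponding tilted law, the point probabilities of $S_m$ are at most $C/\sqrt m$, as in Lemma 9. Hence
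$$
K^m(x,y)\le C_AH^{-1}e^{-Ay/H}\qquad\text{for all }x,y.
$$
Now $\nu_t=\nu_{t-m}K^m/\nu_{t-m}(K^m1)$. The denominator is at least $c\varrho^m\nu_{t-m}(\phi)$. This is bounded below, since $\bar\nu_{t-m}\to\varphi$ as well. So $F_N(r)\le C_Ae^{-Ar}$ for every $A$. ∎

**Proof of Theorem 3(i).** Take $F_N$ from Proposition 11, and let $\check F_N$ be its counterpart for $(\check K,v)$. Choose real numbers $a'<a$ and $b'<b$ with $a'+b'>0$. Put $\Delta=\max_{i\le2Tn}|S_i-S_0|/H$.

For a path starting from $[r]$, we have $W_{2Tn}\le Ce^{-(2T-o(1))r+C\Delta}$. With (5.4), the integrand of (2.4) is therefore at most
$$
C\|\Phi\|_\infty\exp\big(-\tfrac12(a'+b')r+C\Delta\big).
$$
By Doob's inequality, each exponential moment of $\Delta$ is bounded for large $N$. So the contribution of $\{r>R\}\cup\{S_{2Tn}>RH\}$ tends to $0$ as $R\to\infty$, uniformly in large $N$.

The proof of Lemma 4 applies to the restrictions of $F_N$ and $\check F_N$ to the cells contained in $(0,R]$. Letting $R\to\infty$ shows that the measure defining $\mathsf M_T[f_{a-T},f_{b-T}]$ has finite mass, and that $x_N$ converges to its normalization.

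Finally,
$$
\mathbb P_N^{u,v}(X_0=y)\ \propto\ K^N(u,y)\,\check K^N(v,y). \tag{5.5}
$$
With $T=0$, Proposition 11 shows that $F_N\check F_N\to f_af_b$ in $L^1(0,R)$ for every $R$, and that $F_N\check F_N\le Ce^{-(a'+b')r}$. This identifies the limit of $x_N(0)$.

**Proof of Theorem 3(ii).** Suppose first that $a,b$ are finite and $a+b\le0$. With $T=0$ we still have $F_N\check F_N\to f_af_b$ in every $L^1(0,R)$. But $f_af_b\sim e^{-(a+b)r}$ is not integrable at infinity. By (5.5), $\mathbb P_N^{u,v}(x_N(0)\le R)\to0$ for every $R$.

Otherwise we may assume, by symmetry, that $a=-\infty$. Apply Lemmas 9 and 10 to the first factor of (5.5). To the second factor apply the same lemmas if $b=-\infty$, and Proposition 11 if $b>-\infty$. The density of $x_N(0)$ is then proportional to
$$
e^{\theta^*[r]}D_N(r),
$$
where $H\theta^*\to\infty$ and $D_N$ converges in every $L^1(0,R)$ to a strictly positive function. So the mass of $(0,R]$ is negligible compared with that of $[R+1,R+2]$.

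**The equivalence.** If $a=b=\infty$, part (i) gives the Ferrari–Spohn diffusion.

Conversely, suppose that the stated condition fails. Then along a subsequence the limits $a,b$ exist and are not both $+\infty$. In case (ii), tightness fails. In case (i), the limit of $x_N(0)$ has density proportional to $f_af_b$. For finite $a$ we have $f_a(r)\sim e^{-ar}$, while the Airy function $\varphi$ decays faster than every exponential. Hence $f_af_b/\varphi^2\to\infty$ as $r\to\infty$, so this density is not the Ferrari–Spohn marginal. ∎
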